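\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem 4.3}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\vect}{\operatorname{Vect}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Almost square-free modular categories and cosets]{Nilpotency of almost
square-free modular categories by counting cosets}
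\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Modular category; nilpotent fusion category; coset; M\"uger
centralizer; group-theoretical fusion category}
\subjclass[2020]{18M20}

\begin{abstract}
Dong and Natale proved that a modular category of Frobenius-Perron dimension
$dq^n$, with $q$ an odd prime and $d$ square-free, is integral and nilpotent. We
give a short proof of this theorem, based on counting modulo $q$ the cosets of a
maximal nilpotent fusion subcategory.
\end{abstract}

\maketitle

\section{Introduction}

A fusion category is \emph{almost square-free} (ASF) when its Frobenius-Perron
dimension is a prime power times a square-free integer. Throughout, the base
field is algebraically closed and has characteristic zero. The purpose of this
paper is to give a simpler proof of the main theorem of Dong and Natale on ASF
modular categories \cite[Theorem 4.7]{DN}.

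\begin{theoremA}
Let $\C$ be a modular category with $\FPdim \C = dq^n$, where $q$ is an odd
prime, $d$ is a square-free integer and $n \geq 0$. Then $\C$ is integral and
nilpotent.
\end{theoremA}

Two approaches to this result are in the literature. The first one goes through
de-equivariantization. The proof in \cite{DN} relies on a previous description
of the core of $\C$ and on the structure of group-theoretical braided
categories, and ends with an analysis of group actions on metric groups. Ostrik
and Yu \cite{OY} used the core and braided $G$-crossed categories to cover also
the integral case with $q=2$. With related methods, Yu \cite{Yu} treated the
non-degenerate categories in which every simple object has dimension a power of
a fixed prime.

\medbreak
The second approach is character-theoretic, and it gives the shortest earlier
proof that we know. Starting from the analogue of Burnside's vanishing theorem
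\cite[Appendix]{GNN}, whose proof uses Galois theory, Burciu and Palcoux
\cite[Section 1.2]{BP} obtain a product formula in the Grothendieck ring. It
shows that $\FPdim \C_{ad}$ divides the product of the squared dimensions of the
simple objects; see \cite{Bu1, Bu2} for generalizations. In the ASF case it
follows that $\FPdim \C_{ad}$ is a power of $q$. One concludes with the
nilpotency of fusion categories of prime power dimension
\cite[Theorem 8.28]{ENO}, which rests on the class equation in the Drinfeld
center.

\medbreak
Our proof needs none of these tools. In particular, it does not use
\cite[Theorem 8.28]{ENO}, and the case $d=1$ is proved together with the others.
After a brief reduction, every simple object of $\C$ has dimension a power of
$q$. Take a maximal nilpotent fusion subcategory $\N$. The index
$\FPdim\C/\FPdim\N$ is a sum over the cosets of $\N$, in which $\N$ contributes
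$1$ and, by maximality, every other coset contributes $0$ modulo $q$. Thus the
centralizer $\N'$ has dimension prime to $q$. This forces $\N'$ to be pointed,
and therefore $\C_{ad} \subseteq \N$. Apart from the Frobenius-Perron theorem,
the proof quotes only the standard facts stated in Theorems \ref{std-fusion} and
\ref{std-braided}.

\medbreak
Several ingredients have precedents. The idea of looking at the centralizer of a
maximal nilpotent subcategory is due to Dong and Natale, and so is the argument
for integrality, of which we give a condensed form. Cosets of fusion
subcategories appear in \cite[Section 3]{DGNO} and \cite[Section 2]{BB}.
Counting cosets modulo a prime is the classical way to find the normalizer of a
subgroup in a $q$-group, and it belongs also to the Sylow theory of association
schemes and table algebras \cite{HMZ, BZ}. Our contribution is the observation
that this count, applied to $\N$, proves the whole nilpotency statement.

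\medbreak
Section \ref{prelim} fixes the notation and collects the known facts that we
need. Section \ref{index} contains the count, which is valid without a braiding.
Theorem \ref{main} is proved in Section \ref{nilp}.

\section{Preliminaries}\label{prelim}

General references for this section are \cite{ENO, GN, DGNO}. Fusion
subcategories are full and closed under direct summands, and associativity
constraints are omitted.

\subsection{Frobenius-Perron dimension}
Let $\C$ be a fusion category and let $\Irr(\C)$ be its set of isomorphism
classes of simple objects. We write $d_X = \FPdim X$, so that
$\FPdim \C = \sum_{X \in \Irr(\C)} d_X^2$. The map $\FPdim$ is a ring
homomorphism on the Grothendieck ring. For $X$ simple we have
$d_{X^*} = d_X \geq 1$, and $d_X = 1$ exactly when $X$ is invertible. The
category is \emph{integral} if all the $d_X$ are integers, and \emph{pointed} if
they are all equal to $1$. The multiplicity $N_{XY}^Z$ of $Z$ in $X \otimes Y$
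satisfies
\begin{equation}\label{frob}
N_{XY}^Z = N_{X^*Z}^Y = N_{ZY^*}^X, \qquad X, Y, Z \in \Irr(\C).
\end{equation}

\begin{theorem}\label{std-fusion}
Let $\C$ be a fusion category.

\smallbreak
(i) \cite[Proposition 8.15]{ENO}. For a fusion subcategory $\D$, the index
$\FPdim \C/\FPdim \D$ is an algebraic integer.

\smallbreak
(ii) \cite[Theorem 3.10]{GN}, \cite[Proposition 8.20]{ENO}. If $\FPdim \C$ is an
integer, then the simple objects of integer dimension span a fusion subcategory
$\C_{int}$, whose index is a power of $2$.
\end{theorem}

\subsection{Nilpotent fusion categories}
The objects $X \otimes X^*$, $X \in \Irr(\C)$, generate the \emph{adjoint
subcategory} $\C_{ad}$. One calls $\C$ \emph{nilpotent} if the chain
$\C \supseteq \C_{ad} \supseteq (\C_{ad})_{ad} \supseteq \cdots$ reaches the
trivial subcategory $\vect$. Passing to the adjoint subcategory preserves
inclusions. Hence $\C$ is nilpotent as soon as $\C_{ad}$ lies in a nilpotent
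fusion subcategory.

\subsection{Centralizers in braided fusion categories}
Let $\C$ have a braiding $c$. Objects $X$ and $Y$ \emph{centralize} each other
if $c_{Y,X}c_{X,Y} = \id_{X \otimes Y}$. The objects that centralize all objects
of a fusion subcategory $\D$ form a fusion subcategory $\D'$, and $\C$ is
\emph{non-degenerate} if $\C' = \vect$. Modular categories are non-degenerate;
their ribbon structure will play no role.

\begin{theorem}\label{std-braided}
Let $\C$ be a non-degenerate braided fusion category.

\smallbreak
(i) \cite[Theorem 3.2]{Mu}, \cite[Theorems 3.10 and 3.14]{DGNO}. For a fusion
subcategory $\D$, we have $\D'' = \D$ and $\FPdim \D' = \FPdim \C/\FPdim \D$.

\smallbreak
(ii) \cite[Lemma 1.2]{EG}, \cite[Theorem 2.11]{ENO2}. For $X \in \Irr(\C)$, the
ratio $\FPdim \C/d_X^2$ is an algebraic integer.
\end{theorem}

The next two lemmas are well known; compare \cite[Lemma 4.15 and Section 6]{GN}
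and \cite[Proposition 2.3]{DN}. In both, $X$ is a simple object of a braided
fusion category $\C$.

\begin{lemma}\label{maximal}
Let $\N$ be maximal among the nilpotent fusion subcategories of $\C$. If
$X^* \otimes X \in \N$, then $X \in \N$.
\end{lemma}

\begin{proof}
Let $\D$ be the fusion subcategory generated by $\N$ and $X$. A simple object
$Y$ of $\D$ is a summand of some $X_1 \otimes \dots \otimes X_s$ with
$X_i \in \Irr(\N) \cup \{X, X^*\}$. Since $\C$ is braided, $Y \otimes Y^*$ is a
summand of $\bigotimes_i (X_i \otimes X_i^*)$, which lies in $\N$. Thus
$\D_{ad} \subseteq \N$, so $\D$ is nilpotent and $\D = \N$.
\end{proof}

\begin{lemma}\label{invertible}
Every invertible object $g$ of $\C$ centralizes $X \otimes X^*$.
\end{lemma}

\begin{proof}
The objects $g \otimes X$ and $g \otimes X^*$ are simple, so the double braiding
acts on them by scalars $\lambda$ and $\mu$. By the hexagon axioms, the double
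braiding of $g$ with $X \otimes X^*$ is the scalar $\lambda\mu$. Restricting to
the summand $\uno$ of $X \otimes X^*$ gives $\lambda\mu = 1$.
\end{proof}

\section{The index of a fusion subcategory}\label{index}

In this section $\C$ is any fusion category and $\N$ is a fusion subcategory.
For $X \in \Irr(\C)$, put
$$m_X = \sum_{Z \in \Irr(\N)} N_{X^*X}^Z \, d_Z.$$
This is the dimension of the part of $X^* \otimes X$ that lies in $\N$. Hence
$1 \leq m_X \leq d_X^2$, and $m_X = d_X^2$ only if $X^* \otimes X \in \N$.

The following formula is a form of the coset decomposition
\cite[Proposition 2.6]{BB}. In modular categories its summands also occur as
dimensions of conjugacy classes \cite[Section 2.3]{Bu2}. We include a direct
proof.

\begin{lemma}\label{cosets}
There is a set $T$ of simple objects of $\C$, none of them in $\N$, such that
$$\frac{\FPdim \C}{\FPdim \N} = 1 + \sum_{X \in T} \frac{d_X^2}{m_X}.$$
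\end{lemma}

\begin{proof}
Put $r = \FPdim \N$, and consider $R = \sum_{Z \in \Irr(\N)} d_Z Z$ in the real
Grothendieck algebra. For $Z, W \in \Irr(\N)$, the coefficient of $W$ in $ZR$ is
$\FPdim(Z^* \otimes W) = d_Zd_W$, by \eqref{frob}. So $ZR = d_ZR$ and
$R^2 = rR$.

For $X, Y \in \Irr(\C)$, let $M_{XY} = \sum_{Z \in \Irr(\N)} N_{XZ}^Y d_Z$ be
the coefficient of $Y$ in $XR$. The matrix $M$ is non-negative, and by
\eqref{frob} it is symmetric, with $M_{XX} = m_X > 0$. The identities $R^2 = rR$
and $\FPdim(XR) = rd_X$ say that
$$M^2 = rM, \qquad Mv = rv, \qquad \text{where } v = (d_X)_{X \in \Irr(\C)}.$$
Since $rM_{XW} \geq M_{XY}M_{YW}$, the condition $M_{XY} > 0$ defines an
equivalence relation on $\Irr(\C)$. Its classes are the \emph{cosets} of $\N$,
and the class of $\uno$ is $\Irr(\N)$.

The block $M_B$ of $M$ indexed by a coset $B$ has strictly positive entries, and
it has the positive eigenvector $v|_B$. By the Frobenius-Perron theorem, its
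eigenspace for $r$ is the line spanned by $v|_B$. The symmetric idempotent
$M_B/r$ is therefore the orthogonal projection onto this line. Its diagonal
entry at $X \in B$ is then $m_X/r = d_X^2/\sum_{Y \in B} d_Y^2$, that is,
$$\frac{1}{r}\sum_{Y \in B} d_Y^2 = \frac{d_X^2}{m_X}.$$
Sum over all cosets, and let $T$ contain one element of each coset other than
$\Irr(\N)$.
\end{proof}

Part (ii) of the next proposition is a standard count of stabilizers, used for
instance in \cite[Section 7]{Na}. Powers of $q$ always include $q^0 = 1$.

\begin{proposition}\label{modq}
Let $q$ be a prime, and assume that $d_X$ is a power of $q$ for all
$X \in \Irr(\C)$.

\smallbreak
(i) If $X^* \otimes X \notin \N$ for every simple object $X \notin \N$, then
$$\FPdim \C/\FPdim \N \equiv 1 \pmod q.$$

(ii) If $q$ does not divide $\FPdim \C$, then $\C$ is pointed.
\end{proposition}

\begin{proof}
(i) The index is an integer, by Theorem \ref{std-fusion} (i). For $X \in T$, the
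number $m_X$ is a positive integer smaller than $d_X^2$, and $d_X^2$ is a power
of $q$. Hence $d_X^2/m_X$ has positive $q$-adic valuation, and the claim follows
from Lemma \ref{cosets}.

\medbreak
(ii) Let $G \subseteq \Irr(\C)$ be the group of invertible objects. All other
simple objects have dimension divisible by $q$, so
$\FPdim \C \equiv |G| \pmod q$. Suppose that $X$ is simple and not invertible.
By \eqref{frob}, the invertible summands of $X \otimes X^*$ are the elements of
the subgroup $H = \{g \in G : g \otimes X \cong X\}$, each with multiplicity
one. Therefore $|H| \equiv d_X^2 \equiv 0 \pmod q$. Then $q$ divides $|G|$, and
so it divides $\FPdim \C$.
\end{proof}

\section{Nilpotency of ASF modular categories}\label{nilp}

We begin with a statement in which $\FPdim \C$ is unrestricted. It can also be
deduced from \cite{BP} together with \cite[Theorem 8.28]{ENO}; see also
\cite[Section 3]{Yu}.

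\begin{proposition}\label{qpower}
Let $\C$ be a non-degenerate braided fusion category and let $q$ be a prime. If
$d_X$ is a power of $q$ for all $X \in \Irr(\C)$, then $\C$ is nilpotent.
\end{proposition}

\begin{proof}
Choose $\N$ maximal among the finitely many nilpotent fusion subcategories of
$\C$. By Lemma \ref{maximal}, it satisfies the hypothesis of Proposition
\ref{modq} (i). In view of Theorem \ref{std-braided} (i), we get
$$\FPdim \N' = \FPdim \C/\FPdim \N \equiv 1 \pmod q.$$
Proposition \ref{modq} (ii), applied to the fusion category $\N'$, shows that
$\N'$ is pointed. By Lemma \ref{invertible}, $X \otimes X^*$ belongs to
$\N'' = \N$ for every $X \in \Irr(\C)$. Thus $\C_{ad} \subseteq \N$, and $\C$ is
nilpotent.
\end{proof}

The remaining lemma is the non-degenerate case of \cite[Corollary 3.2]{DN}.

\begin{lemma}\label{integral}
Let $\C$ be a non-degenerate braided fusion category such that $\FPdim \C$ is an
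integer not divisible by $4$. Then $\C$ is integral.
\end{lemma}

\begin{proof}
Suppose that $\C_{int} \neq \C$. By Theorem \ref{std-fusion} (ii), $\C_{int}$
has index $2$ and odd dimension. Its centralizer $(\C_{int})'$ has dimension
$2$, by Theorem \ref{std-braided} (i), so it has just two simple objects, both
of dimension $1$. Hence $(\C_{int})' \subseteq \C_{int}$, and $\FPdim \C_{int}$
is even by Theorem \ref{std-fusion} (i). This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\C$ be a modular category with $\FPdim \C = dq^n$, where $q$ is an odd
prime, $d$ is a square-free integer and $n \geq 0$. Then $\C$ is integral and
nilpotent.
\end{theorem}

\begin{proof}
As $4$ does not divide $dq^n$, Lemma \ref{integral} shows that $\C$ is integral.
For $X \in \Irr(\C)$, the integer $d_X^2$ divides $dq^n$, by Theorem
\ref{std-braided} (ii). Since $d$ is square-free, $d_X$ has no prime divisor
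other than $q$. So $\C$ is nilpotent, by Proposition \ref{qpower}.
\end{proof}

The parity of $q$ was used only to prove integrality. Since integral nilpotent
modular categories are group-theoretical \cite{DGNO0}, we also recover the
following extension, due to Ostrik and Yu \cite[Section 4]{OY}.

\begin{corollary}
An integral modular category of dimension $dq^n$, with $d$ square-free and $q$
any prime, is nilpotent and group-theoretical. \qed
\end{corollary}

\begin{remark}
Theorem \ref{main} fails for $q = 2$. The modular category $SU(2)_4$ has
dimension $12$ and simple objects of dimensions $1, \sqrt 3, 2, \sqrt 3, 1$. It
is not nilpotent, because its adjoint subcategory has the fusion rules of
$\Rep S_3$. Such non-integral categories are the subject of
\cite[Theorem 5.6]{DN}, which we do not address. Non-degeneracy is needed as
well: if $G$ is the non-abelian group of order $21$, then $\Rep G$ is braided,
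of dimension $7 \cdot 3$, and not nilpotent.
\end{remark}

\end{document}
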